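\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\def\e{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[On the number of limit cycles of Li\'enard systems]{Single exponential upper bound for the number of limit cycles\\ of polynomial and piecewise polynomial Li\'enard systems\\ with two zones separated by a straight line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known upper bounds for the number of limit cycles of planar piecewise linear systems depend on closed formulas for Poincar\'e half-maps. Such formulas are missing for the Li\'enard system $\dot x=y-F(x)$, $\dot y=-x$ of Smale's 13th Problem, where the explicit estimate of Ilyashenko and Panov is triply exponential in the degree. We prove that, if $F$ has degree $n$ and $|F'|\le K$ on a symmetric interval, then the strip over that interval contains at most $\exp(Cn\log^5(nK))$ limit cycles, with $C$ an absolute constant. If $F'$ is bounded on a complex disc, the estimate becomes linear in $n$, which is the optimal order. Both results extend to two zones separated by a straight line. The proof describes each half-map by the turning point of the orbit and uses the fact that the equation of the orbits is a Loewner equation.
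\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

In its second part, Hilbert's 16th Problem asks how many limit cycles a planar polynomial differential system of degree $n$ can have. A proof that this number is bounded in terms of $n$ has recently been announced \cite{OAI}. That proof is not effective, and explicit estimates remain scarce.

More is known for piecewise linear systems. For two zones separated by a straight line, Carmona, Fern\'andez-S\'anchez, and Novaes \cite{CFN} obtained the first uniform bound, eight, and Xu and Yu \cite{XY} lowered it to three, a value which is attained \cite{LP}. For piecewise linear Li\'enard systems with $n$ folds, Cai et al.\ \cite{CCJL} proved the bound $2^{28(n+1)^2}$. These results use the explicit integration of each zone, which in \cite{CFN} takes the form of an integral characterization of the half-maps \cite{CF}. They give no information once a zone is not integrable.

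The simplest systems with nonintegrable zones are obtained by making the damping nonlinear in the Li\'enard canonical form of \cite{CFN}, with both equilibria on the separation line:
\begin{equation}\label{s1}
\dot x=y-F(x),\quad \dot y=-x,\qquad
F(x)=\begin{cases}F_L(x),& x<0,\\ F_R(x),& x>0.\end{cases}
\end{equation}
Here, $F_L$ and $F_R$ are real polynomials of degree at most $n\ge1$, and a limit cycle is an isolated crossing periodic orbit. We assume that
\begin{equation}\tag{H}
F\text{ is of class }C^1\text{ at }0,\qquad\text{or}\qquad |F_L'(0)|\le1\ \text{ and }\ |F_R'(0)|\le 1.
\end{equation}
The second alternative allows $F$ to jump at $0$. The first one includes the classical case $F_L=F_R$, which Smale \cite{Sm} singled out in his 13th Problem.

In the classical case, Lins, de Melo, and Pugh \cite{LMP} found $\lfloor (n-1)/2\rfloor$ limit cycles under arbitrarily small damping and conjectured that this was the maximum. Large damping produces more \cite{DPR}, and at least $n-2$ for $n\ge6$ \cite{DH}. In the opposite direction, Ilyashenko and Panov \cite{IP} considered monic polynomials of odd degree $n\ge5$ with coefficients bounded by $H\ge4$ and proved the upper bound
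\begin{equation}\label{IP}
\exp\big(\exp(H^{14n})\big).
\end{equation}
As far as we know, it has not been improved. For even degree see \cite{CD,Ko}, and for limit cycles close to the origin see \cite{FY,Zu}.

Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Assume {\rm(H)}, let $X>0$ and $K\ge3$, and let $N$ be the number of limit cycles of \eqref{s1} contained in the strip $|x|\le X$.
\begin{enumerate}[(i)]
\item If $|F'(x)|\le K$ for $0<|x|\le X$, then $N\le\exp\big(Cn\log^5(nK)\big)$.
\item If $|F_L'|\le K$ and $|F_R'|\le K$ on the complex disc $|z|\le2X$, then $N\le n\exp(K^C)$.
\end{enumerate}
\end{theorem}

Statement (i) removes two exponentials from \eqref{IP}.

\begin{corollary}\label{cor}
Let $n\ge3$ be odd, $H\ge2$, and $F(x)=x^n+a_{n-1}x^{n-1}+\dots+a_1x$ with $|a_j|\le H$. Then \eqref{s1} has at most $\exp(Cn^6\log^5H)$ limit cycles in the whole plane.
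\end{corollary}

Statement (ii), together with the examples of \cite{LMP}, shows that for each fixed complex bound $K$ the maximum of $N$ has order exactly $n$. In this sense, the Lins--de Melo--Pugh conjecture holds up to a constant factor. Nothing is assumed about the hyperbolicity of the cycles or about the distance from the system to a center. However, both estimates depend on $K$, and we have not been able to remove this dependence. Thus, Theorem \ref{main} does not solve Smale's problem.

As in \cite{IP,IY}, we count the zeros of a displacement function through its growth in the complex domain. Centers are handled as in \cite{FY}, by comparing that function with the asymmetric part of $F$. Coverings by discs were used to propagate such estimates in \cite{FrY}. The difficulty is that, when $K$ is large, the return map is holomorphic only in an extremely thin neighborhood of the real axis. The new point is that, as functions of the turning point of the orbit, both ends of a half-orbit are holomorphic on large discs and one of them is almost affine there. This brings the number of discs down to $O(n\log^4K)$.

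Section \ref{sec:hol} contains two lemmas on holomorphic functions. Theorem \ref{main} and Corollary \ref{cor} are proven in Section \ref{sec:proof}. Throughout, $c$ and $C$ denote positive absolute constants which may change from one occurrence to the next, and the constants implied in $O(\cdot)$ are absolute.

\section{Zeros of holomorphic functions and coverings by discs}\label{sec:hol}

The first lemma is classical (compare \cite{IY}).

\begin{lemma}\label{lem:gz}
Let $\varphi\not\equiv0$ be holomorphic on $|z|\le4t$, with $|\varphi|\le B$, and let $\mu=\max_{|z|\le2t}|\varphi|$.
\begin{enumerate}[(a)]
\item The function $\varphi$ has at most $5\log(B/\mu)$ zeros in $|z|\le2t$.
\item If $|\varphi|\le Be^{-M}$ on an interval $J\subset[-2t,2t]$ of length at least $\kappa t$, where $M\ge0$ and $0<\kappa\le1$, then $\mu\le B\exp(-cM/\log(2/\kappa))$.
\end{enumerate}
\end{lemma}

\begin{proof}
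For (a), divide $\varphi$ by the Blaschke factors of those zeros. Each factor has modulus $1$ on $|z|=4t$ and at most $4/5$ on $|z|\le2t$. For (b), let $U$ be the Green potential, in the disc $|z|<4t$, of the uniform probability measure on $J$. It is harmonic off $J$ and vanishes on the boundary. Moreover, $U\le C\log(2/\kappa)$ everywhere and $U\ge c$ on $|z|\le2t$. The maximum principle gives $\log|\varphi/B|\le-MU/\max U$.
\end{proof}

We will also use the following observation. Let $\varrho$ be a positive $1$-Lipschitz function on a compact interval $\Sigma$, and let $0<\kappa<1$. Moving from left to right by steps $\sigma\mapsto\sigma+\kappa\varrho(\sigma)$ divides $\Sigma$ into at most
\begin{equation}\label{greedy}
1+\frac2\kappa\int_\Sigma\frac{d\sigma}{\varrho(\sigma)}
\end{equation}
intervals, because $\varrho\le2\varrho(\sigma)$ along the step that starts at $\sigma$. Notice that $\big(\gamma+\sum_j|\sigma-z_j|^{-1}\big)^{-1}$ is $1$-Lipschitz for any $\gamma\ge0$ and $z_j\in\C$.

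The next lemma concerns a function whose derivative may range between $e^{-\Lambda}$ and $e^{\Lambda}$. It needs only $O(\log^3\Lambda)$ discs to keep the values of that function inside a prescribed window.

\begin{lemma}\label{lem:cover}
Let $\Lambda\ge10$ and let $Y$ be holomorphic on $|z|\le1$, with $Y'=\pm e^{\psi}$, where $\psi$ is holomorphic, real on the real axis, and $|\psi|\le\Lambda$. Let $\Sigma\subset[-1/20,1/20]$ be a compact interval on which $|Y-Y_*|\le b$, where $b\ge e^{-\Lambda}$. Then $\Sigma$ is covered by $O(\log^3\Lambda)$ intervals $[\sigma-t,\sigma+t]$, with $\sigma\in\Sigma$ and $t\ge ce^{-2\Lambda}$, such that the disc $|z-\sigma|\le4t$ lies in $|z|\le1/2$ and $|Y-Y_*|\le4b$ on it.
\end{lemma}

\begin{proof}
Call a disc with center $\sigma\in\Sigma$ and radius $\varrho\in[c\Lambda^{-2},1/4]$ \emph{good} if one of the inequalities
\[
\operatorname{Re}\psi\le1+\log b\qquad\text{or}\qquad|\psi-\psi(\sigma)|\le1
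\]
holds on all of it. For a good disc, $\Sigma\cap[\sigma-\varrho/2,\sigma+\varrho/2]$ is covered by $O(1)$ intervals of the required kind. In the first case, take $t=\varrho/8$. In the second case, that set has length at most $2ebe^{-\psi(\sigma)}$, and we take $t=\min\{\varrho/8,\,be^{-\psi(\sigma)}/4\}$. In both cases, $Y$ differs from its central value by at most $eb$ on each disc of radius $4t$. Hence, it suffices to cover $\Sigma$ by $O(\log^3\Lambda)$ good discs with halved radii.

Set $T=\log(100\Lambda b)$ and notice that $|\psi'|\le2\Lambda$ on $|z|\le1/2$. If $\psi(\sigma)\ge T$ for some $\sigma\in\Sigma$, then the disc with center $\sigma$ and radius $\varrho=1/(2\Lambda)$ is good. It meets $\Sigma$ in a set of length at most $2e/(100\Lambda)<\varrho/2$. Since $\Sigma$ is an interval, this disc suffices.

Assume now that $\psi<T$ on $\Sigma$. Let $P$ be a Taylor polynomial of $\psi$, of degree $O(\log\Lambda)$, such that $|P-\psi|\le1/10$ on $|z|\le1/2$, and let $G=T+2-P$. We have $G\ge1$ on $\Sigma$ and $|G'|\le C\Lambda$ on $|z|\le1/3$. Thus, the zeros $z_j$ of $G$ are at distance at least $c/\Lambda$ from $\Sigma$. For a large absolute constant $C_1$, define
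\[
\varrho(\sigma)=\Big(C_1\log\Lambda\,\Big(1+\sum_j|\sigma-z_j|^{-1}\Big)\Big)^{-1}.
\]
Factoring $G$ gives $|G(z)/G(\sigma)-1|\le2/(C_1\log\Lambda)$ for $|z-\sigma|\le\varrho(\sigma)$. Let $h=2+\log(100\Lambda)$. If $G(\sigma)\ge2h$, then $\operatorname{Re}G\ge h$ on this disc and, hence, $\operatorname{Re}\psi\le1+\log b$. If $G(\sigma)<2h$, then $|G-G(\sigma)|\le1/2$ and, hence, $|\psi-\psi(\sigma)|\le1$. So all these discs are good. Since $\int_\Sigma d\sigma/\varrho=O(\log^3\Lambda)$, the result follows from \eqref{greedy}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first normalize the problem and define the displacement function. Then, two lemmas describe the half-maps away from the origin and near it, and the proof concludes by joining the two descriptions.

The rescaling $(x,y)\mapsto(x/X,y/X)$ preserves $F'$, so we take $X=1$. Set
\[
F_1(x)=F_R(x),\qquad F_2(x)=F_L(-x),\qquad f_i=F_i',\qquad D=F_1-F_2,\qquad d=\max_{|z|\le2}|D(z)|.
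\]
We may assume that $K$ exceeds any given absolute constant and that
\begin{equation}\label{bound}
|f_i(z)|\le K\quad\text{whenever }\operatorname{dist}(z,[0,1])\le1/K.
\end{equation}
This is clear in case (ii). In case (i), it holds after replacing $K$ by $C(n^2+K)$, since a polynomial of degree at most $n$ bounded by $1$ on $[0,1]$ is bounded by $\exp(Cn\sqrt s)$ at distance $s\le1$ from that interval. By \eqref{bound}, $|f_i'|\le2K^2$ within distance $1/(2K)$ of $[0,1]$. Both statements of Theorem \ref{main} will follow from
\begin{equation}\label{goal}
N\le n\exp(CS\log^4K),\qquad S=\min\{n\log K,\,K^C\}.
\end{equation}
The letter $E$ stands for any quantity of the form $\exp(K^C)$.

The change $(x,t)\mapsto(-x,-t)$ turns the left zone of \eqref{s1} into a right zone with $F=F_2$. So it suffices to describe one zone. For a real polynomial $f$ and $\rho>0$, let $v(x)$ be the positive solution on $(0,\rho)$ of
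\begin{equation}\label{veq}
\frac{dv}{dx}=-\frac xv-f(x),\qquad v(\rho)=0,
\end{equation}
and let $u[f](\rho)=v(0^+)\ge0$. The solution does not vanish in $(0,\rho)$, because a small $v$ grows as $x$ decreases. The two branches of the orbit through the turning point $(\rho,F_i(\rho))$ are $y=F_i(x)\pm v(x)$, with $f=\pm f_i$. Thus, this orbit ends on $x=0$ at the heights
\[
y_i^\pm(\rho)=F_i(0)\pm u_i^\pm(\rho),\qquad u_i^\pm=u[\pm f_i].
\]
The function $u[f]$ is nondecreasing, since orbits do not cross. The variational equation of \eqref{veq} gives
\begin{equation}\label{var}
v\,\partial_\rho v=\rho\exp\Big(\int_x^\rho\frac{f}{v}\Big),
\end{equation}
so $u[f]$ is strictly increasing where it is positive. If $|f|\le K$, comparison with the supersolution $s\mapsto\sqrt{v(x)^2+x^2-s^2}+K(x-s)$ gives
\begin{equation}\label{sup}
v(0^+)\le v(x)+(1+K)x,\qquad\text{and in particular}\qquad u[f](\rho)\le(1+K)\rho.
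\end{equation}

The substitution $x=\rho\cos\theta$, $v=\rho\,p(\theta)\sin\theta$ transforms \eqref{veq} into
\begin{equation}\label{peq}
p'=\Big(\frac1p-p\Big)\cot\theta+f(\rho\cos\theta),\qquad p(0)=1,\qquad u[f](\rho)=\rho\,p(\pi/2).
\end{equation}
If $p$ and $\tilde p$ correspond to forcing terms that differ by $g(\theta)$, then
\begin{equation}\label{diff}
(p-\tilde p)'=-\Big(1+\frac1{p\tilde p}\Big)\cot\theta\,(p-\tilde p)+g.
\end{equation}
Hence, $p$ depends monotonically on a real forcing term, and $|p-\tilde p|\le\theta\max|g|$ as long as $\operatorname{Re}(p\tilde p)>0$. In particular, $u[f]$ is continuous. For a constant $f=a\in(-2,2)$, denote the solution by $p_a$ and set $P_a=p_a(\pi/2)$. The corresponding linear system has a focus or a center, so $P_a>0$. Moreover, $P_a$ is continuous and strictly increasing in $a$, with $P_0=1$.

Following \cite{XY}, we compare the two zones through the length and the midpoint of the chord,
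\[
\ell_i=y_i^+-y_i^-,\qquad m_i=(y_i^++y_i^-)/2.
\]
By comparison with $P_{-1}$ for small $\rho$, at least one of $u_i^\pm$ is positive for all $\rho>0$. So $\ell_i$ is strictly increasing, and we denote its inverse by $\rho_i(\ell)$. The displacement function is
\[
\delta(\ell)=m_1(\rho_1(\ell))-m_2(\rho_2(\ell))=y_1^\pm(\rho_1(\ell))-y_2^\pm(\rho_2(\ell)).
\]
A crossing periodic orbit consists of one arc in each zone. Therefore, distinct crossing periodic orbits in $|x|\le1$ give distinct zeros of $\delta$ in $(0,\ell^*]$, where $\ell^*=\min\{\ell_1(1),\ell_2(1)\}$. If $D\equiv0$, no such orbit is isolated. If $|D(0)|>2(1+K)$, there is none, by \eqref{sup}. Hence, we assume from now on that
\begin{equation}\label{dsize}
0<d\le C^nK.
\end{equation}

In the next lemma, $\e>0$ is a sufficiently small absolute constant. The exponents in the conclusions depend only on those in the hypotheses, which will be absolute.

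\begin{lemma}\label{lem:cell}
Let $f$ be a real polynomial with $|f|\le K$ on $[0,1]$, and let $u=u[f]$. Suppose that $\rho_0\le1$, $u(\rho_0)\ge K^{-C}$, $K^{-C}\le r\le\e\rho_0$, and
\begin{equation}\label{cell}
|f(z)-f(\rho_0)|\le\e\big(1+|f(\rho_0)|\big)\quad\text{for }|z-\rho_0|\le r.
\end{equation}
Then $u$ extends hol.\ to the disc $\Delta=\{|\rho-\rho_0|\le\e r\}$, and the following statements hold there.
\begin{enumerate}[(a)]
\item $K^{-C}\le|u|\le CK$ and $u'=e^\psi$, where $\psi$ is holomorphic, real on the real axis, and $|\psi|\le K^C$.
\item If $f(\rho_0)\ge0$, then $|u'/u'(\rho_0)-1|\le1/10$.
\item If $\tilde f$ is a real polynomial with $|\tilde f-f|\le\gamma\le1/E$ on $|z|\le3/2$, then $u[\tilde f]$ also extends to $\Delta$, and $|u[\tilde f]-u|\le E\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho\in\Delta$, we integrate \eqref{veq} along the segment from $\rho$ to $x_1=\rho_0-r/2$, and then along the real axis from $x_1$ to $0$. The equation for $x$ as a function of $v$ is regular at the starting point. Thus, near that point, $v$ is a holomorphic function of $\sqrt{\rho-x}$ and of the parameters.

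\emph{The first segment.} Put $x=\rho-s(\rho-x_1)$, $0\le s\le1$, and $v=\sqrt{\rho_0r}\,w$. By \eqref{cell},
\begin{equation}\label{weq}
w'=\frac{1+\alpha(s)}{2w}+\lambda+\beta(s),\qquad\lambda=\frac{f(\rho_0)}2\sqrt{\frac r{\rho_0}},\qquad|\alpha|\le C\e,\qquad|\beta|\le C\e(1+|\lambda|).
\end{equation}
Let $w_0$ be the positive solution for $\alpha=\beta=0$, with $w_0(0)=0$. It is increasing, and
\begin{equation}\label{w0}
c\min\{\sqrt s,\,1/|\lambda|\}\le w_0\le1+|\lambda|.
\end{equation}
Write $w=w_0(1+q)$, so that $q(0^+)=O(\e)$. As long as $0<|q|\le1/2$, we have $\operatorname{Re}(1+q)^{-1}\ge2/3$ and, therefore,
\[
w_0\,|q|'\le-|q|\Big(\frac1{3w_0}+w_0'\Big)+C\e\Big(\frac1{w_0}+1+|\lambda|\Big).
\]
Now, $|\lambda|\le w_0'+1/(2w_0)$ by the equation, and $1\le1/w_0+|\lambda|$ by \eqref{w0}. So the right-hand side is negative when $|q|$ exceeds a fixed multiple of $\e$. Consequently, uniformly in $\lambda$,
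\begin{equation}\label{wratio}
w=w_0(1+O(\e))\quad\text{on }(0,1].
\end{equation}

\emph{The second segment.} For real $x$, equation \eqref{veq} is the chordal Loewner equation with time $x^2/2$ and driving function $F$, written in the variable $v=y-F$. We need only one of its properties. Let $\Phi_x$ be its transition map from $x_1$ to $x\in(0,x_1]$. As $x$ decreases, $\operatorname{Im}v$ keeps its sign, and $|v|$ increases whenever $|v|<x/K$. Hence, $\Phi_x$ is a univalent map of $\C\setminus(-\infty,0]$ into itself, positive on the positive axis. By the Schwarz--Pick lemma and Koebe's distortion theorem \cite{Po}, if $V>0$ and $\tilde V=V(1+O(\e))$, then
\begin{equation}\label{koebe}
\Phi_x(\tilde V)=\Phi_x(V)(1+O(\e)),\qquad\Phi_x'(\tilde V)=\Phi_x'(V)(1+O(\e)).
\end{equation}

The real solution with $\rho=\rho_0$ satisfies $v\ge K^{-C}$ on $[0,x_1]$. Indeed, let $x_*=u(\rho_0)/(4K)$. For $x\le x_*$, \eqref{sup} gives $v\ge u(\rho_0)/2$. For $x\ge x_*$, we have $v\ge\min\{v(x_1),x_*/K\}$, and $v(x_1)\ge K^{-C}$ by \eqref{w0} and \eqref{wratio}. It follows from \eqref{wratio} and \eqref{koebe} that $|v|\ge K^{-C}$ on $[0,x_1]$ for every $\rho\in\Delta$. Thus, all these solutions reach $x=0$ regularly, \eqref{koebe} remains valid there, and $u(\rho)=u(\rho_0)(1+O(\e))$. By \eqref{var}, $\psi=\log(\rho/u)+\int_0^\rho f/v$, and the lower bounds for $|v|$ and $w_0$ give (a).

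\emph{Proof of (b).} Here $\lambda\ge0$, so $w_0\ge\sqrt s$ and $w_0\ge(1+\lambda)s/2$. Let $s_*=(1+\lambda)^{-2}$. In \eqref{var}, use \eqref{weq} to replace $(\lambda+\beta)/w$ by $w'/w-(1+\alpha)/(2w^2)$ on $[s_*,1]$. This gives
\[
\partial_\rho v(x_1)=\frac{\rho}{\sqrt{\rho_0r}\,w(s_*)}\exp\Big(\int_0^{s_*}\frac{\lambda+\beta}{w}\,ds-\int_{s_*}^1\frac{1+\alpha}{2w^2}\,ds\Big).
\]
We have $\int_0^{s_*}(1+\lambda)w_0^{-1}ds\le2$ and $\int_{s_*}^1w_0^{-2}ds\le4$. By \eqref{wratio}, $\partial_\rho v(x_1)$ is constant on $\Delta$ up to a factor $1+O(\e)$. By \eqref{koebe}, so is $u'=\Phi_0'(v(x_1))\,\partial_\rho v(x_1)$.

\emph{Proof of (c).} Replace $f$ by $f+\zeta(\tilde f-f)$, with $\zeta\in\C$, $|\zeta|\gamma\le\tau$, and $\tau=1/E$ sufficiently small. The bounds \eqref{weq} and \eqref{wratio} persist. On the second segment, compare with the solution for $f$ that has the same value at $x_1$. Its modulus is at least $K^{-C}$, so the equation has Lipschitz constant at most $K^C$ around it. By Gronwall's inequality, the perturbed solution reaches $x=0$ with $|v|\le CK$. Its final value is holomorphic in $(\rho,\zeta)$, and the Schwarz lemma in $\zeta$ gives $|u[\tilde f]-u|\le CK\gamma/\tau$.
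\end{proof}

The next lemma provides a point at which $\delta$ is not too small compared with $d$.

\begin{lemma}\label{lem:start}
There exists $\ell_*>0$ such that $\delta$ has at most $Cn\log K$ zeros in $(0,\min\{\ell_*,\ell^*\}]$. Moreover, if $\ell_*<\ell^*$, then
\begin{equation}\label{start}
|\delta(\ell_*)|\ge d\,K^{-Cn},
\end{equation}
and $\rho_i(\ell)$ and $u_i^\pm(\rho_i(\ell))$ are at least $K^{-C}$ for all $\ell\in[\ell_*,\ell^*]$.
\end{lemma}

\begin{proof}
Let $r_0=c_0K^{-2}$, where $c_0$ is a small absolute constant, and let $a_i=f_i(0)$. By monotonicity and \eqref{sup}, the last assertion holds as soon as the four numbers $u_i^\pm$ are at least $cr_0$ at $\ell=\ell_*$. According to (H), there are two cases.

\emph{Case 1: $F$ is $C^1$ at $0$ and $|a_1|>1$.} Here $D(0)=0$ and $a_2=-a_1$. Using $(y,t)\mapsto(-y,-t)$, we may assume that $a_1>1$. Then $f_1\ge1/2$ and $f_2\le-1/2$ on $[0,r_0]$. Thus, for $\rho\le r_0$,
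\[
u_1^+,\,u_2^-\ge P_{1/2}\,\rho>\rho,\qquad u_1^-,\,u_2^+\le P_{-1/2}\,\rho<\rho.
\]
Regard these four quantities as functions of $\ell$. It follows that $\delta(\ell)\ge c\ell$ for $\ell\le r_0$, and that $u_1^+,u_2^-\ge r_0/2$ for $\ell\ge r_0$. Notice that $\delta=u_1^+-u_2^+=u_2^--u_1^-$. Let $\ell_*$ be the first point of $[r_0,\ell^*]$ at which $u_2^+,u_1^-\ge r_0/4$, or $\ell_*=\ell^*$ if there is none. Then $\delta\ge r_0/4$ on $[r_0,\ell_*)$. So $\delta$ has no zeros in $(0,\ell_*]$, and $\delta(\ell_*)\ge cr_0$. Inequality \eqref{start} follows from \eqref{dsize}.

\emph{Case 2: $|a_1|,|a_2|\le1$.} Write $\|f\|_s=\max_{|z|\le s}|f|$. We will choose absolute constants $A$, $R$, $\e_1$, $\e_2$, and $c_0$, in this order.

Let $a\in[-1,1]$ and let $f$ be holomorphic with $\|f-a\|_R\le\e_1$. Equation \eqref{peq} can be written as
\[
\big((p-1)\sin^2\theta\big)'=\sin^2\theta\,\Big(\frac{(p-1)^2}p\cot\theta+f(\rho\cos\theta)\Big).
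\]
By Picard iteration, near $\theta=0$ it has a unique solution with $p-1=O(\theta)$, which is holomorphic in the parameters. Let $p_\pm$ be the solutions for $\pm f$. By \eqref{diff}, they extend to $[0,\pi/2]$ for $|\rho|\le R$, and
\begin{equation}\label{pclose}
|p_\pm-p_{\pm a}|\le\e_1\theta,\qquad|p_{\pm a}-1|\le\theta,\qquad p_{\pm a}\ge c.
\end{equation}
Thus, $u^\pm=u[\pm f]$ satisfy $(u^\pm)'=P_{\pm a}+O(\e_1)$ on $|\rho|\le R/2$, and $\ell=u^++u^-$ is univalent there. Choose $A$ so that $|\ell|\le A$ for $|\rho|\le2$, and $R$ so that the image of $|\rho|\le R/2$ contains $|\ell|\le4A$. Then $\widehat m[f]=(u^+-u^-)/2$ is a holomorphic function of $\ell$ on $|\ell|\le4A$. It is bounded by $C$, vanishes at $0$, and depends holomorphically on $f$.

By \eqref{diff}, the derivative of $\widehat m[f](\ell)$ in a direction $g$, taken at fixed $\ell$ and expressed in the variable $\rho$, is
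\[
\mathcal Lg(\rho)=\rho\int_0^{\pi/2}k(\theta,\rho)\,g(\rho\cos\theta)\,d\theta,\qquad k=\frac{(u^-)'W_++(u^+)'W_-}{(u^+)'+(u^-)'},
\]
where $W_\pm(\theta)=\exp\big(-\int_\theta^{\pi/2}(1+p_\pm(s)^{-2})\cot s\,ds\big)$. By \eqref{pclose}, $k=k_a(\theta)(1+O(\e_1))$ for $|\rho|\le2$, where $k_a\ge c\sin^2\theta$ is the kernel for $f=a$. Therefore, if $g=\sum g_jx^j$, then
\[
\frac{\mathcal Lg(\rho)}\rho=\sum_j\gamma_jg_j\rho^j(1+\eta_j(\rho)),\qquad\gamma_j=\int_0^{\pi/2}k_a\cos^j\theta\,d\theta\ge\frac c{(j+1)^{3/2}},\qquad\|\eta_j\|_2\le C\e_1.
\]
The norm $\|\sum\varphi_j\rho^j\|_W=\sum|\varphi_j|(3/2)^j$ is submultiplicative, and $\|\varphi\|_W\le4\|\varphi\|_2$. So $\|\eta_j\|_W\le1/2$ if $\e_1$ is small, and we obtain
\begin{equation}\label{lin}
\|\mathcal Lg\|_2\ge c\sum_j\gamma_j|g_j|(3/2)^j\ge c\|g\|_1.
\end{equation}

Now let $\hat f_i(x)=f_i(r_0x)$, $g=\hat f_1-\hat f_2$, and $\hat\delta=\widehat m[\hat f_1]-\widehat m[\hat f_2]$, so that $\delta(\ell)=D(0)+r_0\hat\delta(\ell/r_0)$. Given $\e_2\le\e_1/4$, we choose $c_0$ so that $\|\hat f_i-a_i\|_{R^2}\le\e_2/4$. We claim that
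\begin{equation}\label{twosided}
\|\hat\delta\|_A\ge c\|g\|_1\qquad\text{and}\qquad\|\hat\delta\|_{4A}\le C\|g\|_R.
\end{equation}
Suppose first that $|a_1-a_2|\le\e_2/2$, so that $\|g\|_{R^2}\le\e_2$. Apply Cauchy's estimates to $\zeta\mapsto\widehat m[\hat f_2+\zeta g]$ on the disc $|\zeta|\,\|g\|_R\le\e_1/2$. They give the second inequality, and also $\hat\delta=\mathcal Lg+O(\|g\|_R^2)$, with $\mathcal L$ taken at $\hat f_2$. By Hadamard's three circles theorem,
\[
\|g\|_R^2\le\|g\|_1\|g\|_{R^2}\le\e_2\|g\|_1.
\]
So the first inequality follows from \eqref{lin} if $\e_2$ is small. Suppose next that $|a_1-a_2|>\e_2/2$. Then $\|g\|_1$ and $\|g\|_R$ lie between two absolute constants, and the second inequality is clear. Moreover, $\hat\delta'(0)=\mu(a_1)-\mu(a_2)$, where $\mu(a)=\frac12(P_a-P_{-a})/(P_a+P_{-a})$ is continuous and strictly increasing. Hence, $|\hat\delta'(0)|\ge c$, and the claim follows.

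Let $t=Ar_0$. Since $D$ has degree at most $n$ and $\delta(0)=D(0)$, \eqref{twosided} gives
\[
\|\delta\|_{4t}\le Cd,\qquad\|\delta\|_t\ge c\|D\|_{r_0}\ge c\,(r_0/2)^nd.
\]
By Lemma \ref{lem:gz}, $\delta$ has at most $Cn\log K$ zeros in $|\ell|\le2t$, and \eqref{start} holds at some $\ell_*\in[t,2t]$. At that point, $u_i^\pm\ge cr_0$ by \eqref{pclose}.
\end{proof}

We are ready to prove \eqref{goal}. By Lemma \ref{lem:start}, we may assume that $\ell_*<\ell^*$, and it remains to count the zeros of $\delta$ in $[\ell_*,\ell^*]$. Let $T_i=\rho_i([\ell_*,\ell^*])\subset[K^{-C},1]$.

We begin by covering $T_i$ with discs given by Lemma \ref{lem:cell}. Let $z_j$ be the complex zeros of $f_i$, repeated according to multiplicity (none if $f_i$ is constant). Define
\[
r(x)=\max\Big\{\frac\e4\Big(\frac1x+\sum_j\frac1{|x-z_j|}\Big)^{-1},\ K^{-C_1}\Big\},
\]
where $C_1$ is a large absolute constant. For $\rho_0\in T_i$, the radius $r=r(\rho_0)$ satisfies the hypotheses of Lemma \ref{lem:cell} for both $f_i$ and $-f_i$. Indeed, \eqref{cell} follows by factoring $f_i$ when the first term is the larger one, and from $|f_i'|\le2K^2$ otherwise. Furthermore, $\int_{T_i}dx/r\le CS$. By \eqref{greedy}, $T_i$ splits into $O(S)$ intervals, each contained in $|\rho-\rho_0|\le h/20$ for a disc $\Delta$ of Lemma \ref{lem:cell} with center $\rho_0\in T_i$ and radius $h=\e r(\rho_0)$.

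The real points of these discs form an interval $T_i^+$, which contains a $K^{-C}$-neighborhood of $T_i$. By Lemma \ref{lem:cell}(a),
\begin{equation}\label{slopes}
1/E\le(u_i^\pm)'\le E\quad\text{on }T_i^+.
\end{equation}

Since $\rho_1$ and $\rho_2$ are increasing, $[\ell_*,\ell^*]$ splits into $O(S)$ closed intervals $\mathcal J$, each of which is sent by $\rho_1$ and by $\rho_2$ into a single one of the intervals above. Fix $\mathcal J$, and let $\Delta_1$ and $\Delta_2$ be the corresponding discs. Let $\rho_0$ and $h$ be the center and the radius of $\Delta_1$. For $i=1,2$, set
\[
(Y_i,Z_i)=(y_i^+,y_i^-)\ \text{ if }f_1(\rho_0)\ge0,\qquad(Y_i,Z_i)=(y_i^-,y_i^+)\ \text{ otherwise},
\]
and let $Y_*=Y_1(\rho_0)$ and $b=h|Y_1'(\rho_0)|/10\ge1/E$. By Lemma \ref{lem:cell}(b), $Y_1$ is univalent on $\Delta_1$, its image contains the disc $|Y-Y_*|\le4b$, and $|Y_1-Y_*|\le2b/3$ on $\rho_1(\mathcal J)$.

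The set $\Sigma=\{\sigma\in\rho_2(\mathcal J):|Y_2(\sigma)-Y_*|\le b\}$ is an interval, possibly empty. Rescale $\Delta_2$ to the unit disc and apply Lemma \ref{lem:cover} to $Y_2$, with $\Lambda=K^C$. This covers $\Sigma$ by $O(\log^3K)$ intervals $I$, centered in $\Sigma$ and of radii $t_I\ge1/E$, such that
\[
\delta_I(\sigma)=Z_1\big(Y_1^{-1}(Y_2(\sigma))\big)-Z_2(\sigma)
\]
is holomorphic on the disc of radius $4t_I$ concentric with $I$. We call $(I,\delta_I)$ a \emph{chart}, and we write $2I$ for the concentric interval of radius $2t_I$. Letting $\mathcal J$ vary, we obtain $Q=O(S\log^3K)$ charts, with the following properties.
\begin{enumerate}[(1)]
\item Every $\sigma\in T_2$ with $|\delta(\ell_2(\sigma))|\le1/E$ belongs to $I$ for some chart.
\item If $\sigma\in2I$ and $\operatorname{dist}(\sigma,T_2)\le1/E$, then $|\delta(\ell_2(\sigma))|\le|\delta_I(\sigma)|\le E\,|\delta(\ell_2(\sigma))|$.
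\item $|\delta_I|\le Ed$ on the disc of radius $4t_I$.
\end{enumerate}

To check (1) and (2), let $\ell=\ell_2(\sigma)$ and $\rho=\rho_1(\ell)$, so that
\[
Y_1(\rho)-Y_2(\sigma)=Z_1(\rho)-Z_2(\sigma)=\delta(\ell).
\]
If $\ell\in\mathcal J$ and $|\delta(\ell)|\le b/3$, then $\sigma\in\Sigma$, which proves (1). In (2), both $\rho$ and $\tilde\rho=Y_1^{-1}(Y_2(\sigma))$ belong to $T_1^+$, and $Y_1(\tilde\rho)-Y_1(\rho)=-\delta(\ell)$. On $T_1^+$, the functions $Y_1$ and $Z_1$ move in opposite directions. By \eqref{slopes}, $Z_1(\tilde\rho)-Z_1(\rho)=\kappa\,\delta(\ell)$ with $0<\kappa\le E$. Hence, $\delta_I(\sigma)=(1+\kappa)\delta(\ell)$.

Property (3) is immediate if $d\ge1/E$, since $|\delta_I|\le|D(0)|+CK$. Otherwise, Lemma \ref{lem:cell}(c) shows that $Y_1$ and $Z_1$ also extend to $\Delta_2$, where they differ from $Y_2$ and $Z_2$ by at most $Ed$. On the concentric disc with three quarters of the radius, $|Y_2'|\ge1/E$ and $|Y_2''|,|Z_2'|\le E$. So, if $d$ is below a suitable threshold $1/E$, Rouch\'e's theorem gives a solution $\tilde\rho(\sigma)$ of $Y_1(\tilde\rho)=Y_2(\sigma)$ with $|\tilde\rho-\sigma|\le Ed$. It is holomorphic on the concentric disc with half the radius and is real for real $\sigma$. By the monotonicity of $Y_1$ on the real axis, $\delta_I=Z_1(\tilde\rho)-Z_2$ at real points and, therefore, on the whole disc of radius $4t_I$. This proves (3).

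We now propagate \eqref{start} along the charts. Say that a chart is \emph{$M$-flat} if $|\delta_I|\le de^{-M}$ on the disc of radius $2t_I$. We claim that there is an absolute constant $C_2$ with this property: if a chart $I$ is $M$-flat and $M\ge nK^{C_2}$, then some chart $I'$, whose left endpoint is smaller than that of $I$, is $(M/K^{C_2})$-flat.

Indeed, $I$ does not contain $\min T_2=\rho_2(\ell_*)$, for otherwise (2) would contradict \eqref{start}. Since the center of $I$ lies in $T_2$, there is a point $\sigma'\in T_2$ to the left of $I$ and at distance at most $t_I/2$ from it. By (2) and \eqref{dsize}, $|\delta(\ell_2(\sigma'))|\le de^{-M}\le1/E$. By (1), $\sigma'$ belongs to a chart $I'$. Applying (2) to both charts gives $|\delta_{I'}|\le Ede^{-M}$ on an interval of length $1/E$ around $\sigma'$. By (3) and Lemma \ref{lem:gz}(b),
\[
|\delta_{I'}|\le d\exp\big(K^C-M/K^C\big)\quad\text{on the disc of radius }2t_{I'},
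\]
and the claim follows for $C_2$ large.

The left endpoints decrease strictly, so the claim cannot be applied $Q$ times in succession. Consequently, no chart is $M$-flat for $M=nK^{C_2Q}$. By (3) and Lemma \ref{lem:gz}(a), each $\delta_I$ has at most $5(M+K^C)$ zeros in $I$. By (1) and (2), every zero $\ell\in[\ell_*,\ell^*]$ of $\delta$ gives a zero $\rho_2(\ell)\in I$ of some $\delta_I$. Thus,
\[
N\le Cn\log K+5Q\big(nK^{C_2Q}+K^C\big)\le n\exp(CS\log^4K).
\]
This is \eqref{goal}, and the proof of Theorem \ref{main} is complete. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $X_0=2H+1$. Then $|F(x)-x^n|\le|x|^n/2$ for $|x|\ge X_0$, and $|F|\le\frac32X_0^n$ on $[-X_0,X_0]$. In particular, $F\le B:=\frac32X_0^n$ on $(-\infty,0]$.

Let $[-\sigma,\rho]$ be the range of $x$ on a limit cycle, and let $y^+$ be the maximum of $y$ on it. Using $(x,y)\mapsto(-x,-y)$, which preserves the hypotheses, we may assume that $\sigma\le\rho$. The right arc gives $y^+\ge F(\rho)$. On the left arc, $(y-B)^2+x^2$ is nonincreasing in time while $y\ge B$, so $y^+\le B+\sigma$. Hence, $F(\rho)\le B+\rho$, which forces $\rho<2X_0$.

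Therefore, all limit cycles lie in $|x|\le5H$, where $|F'|\le H^{Cn}$. The result follows from Theorem \ref{main}(i).
\end{proof}

\end{document}
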